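\documentclass[leqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand\RR{\mathbb{R}}
\newcommand\CC{\mathbb{C}}
\newcommand\HH{\mathbb{H}}
\newcommand\EE{\mathbb{E}}
\newcommand\PP{\mathbb{P}}
\newcommand\cL{\mathcal{L}}
\newcommand\cB{\mathcal{B}}
\newcommand\hll{\mathcal{H}^{\ell,\ell'}}
\newcommand\pll{\pi_{\ell,\ell'}}
\newcommand\one{\mathbf{1}}
\newcommand\tn[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title[Almost everywhere summability of joint spectral expansions]
{Almost everywhere summability of joint spectral expansions on Heisenberg groups and complex spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Strichartz's decomposition $f=\sum_kP_kf$ along the rays of the Heisenberg fan is Abel summable in $L^p$, $1<p<\infty$. We show that its pointwise counterpart is false. For every summation method there is a continuous integrable function whose means diverge almost everywhere. The exact Weyl multiplier for almost everywhere Abel summability is $\log\log k$.

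The same results hold on complex spheres. There, in contrast with the theorem of Jessen, Marcinkiewicz and Zygmund, the two-parameter Abel means of a continuous function may diverge almost everywhere along any prescribed tangential curve.
\end{abstract}

\maketitle

\section{Introduction and statement of the main results}

This paper concerns the pointwise summability of the expansions given by the joint spectral theory of the sublaplacian and the Reeb vector field.

Let $d\ge1$, let $\cL$ be the sublaplacian on the Heisenberg group $\HH^d$, and let $D$ be $-i$ times the central derivative. The joint spectral measure of $\cL$ and $D$ is carried by the rays
$$
\lambda=(2k+d)|\mu|,\qquad \mu\ne0,\quad k=0,1,2,\dots .
$$
If $P_k$ is the spectral projection for the two rays of index $k$, every $f\in L^2(\HH^d)$ has the orthogonal expansion
\begin{equation}\label{fan}
f=\sum_{k=0}^\infty P_kf .
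\end{equation}
Strichartz \cite{Str} proved that the $P_k$ are Calder\'on--Zygmund operators and that the Abel means
\begin{equation}\label{abel}
A_tf:=\sum_{k=0}^\infty e^{-tk}P_kf
\end{equation}
tend to $f$ in $L^p$, $1<p<\infty$, as $t\to0$; see also \cite[Ch.~2]{Th}.

On the unit sphere $S^{2d+1}\subset\CC^{d+1}$ let $\pll$ be the projection onto the space $\hll$ of spherical harmonics of bidegree $(\ell,\ell')$. Then \eqref{fan} and \eqref{abel} make sense with
$$
P_k:=\sum_{\min(\ell,\ell')=k}\pll .
$$
Here we also have a double series, with the two-parameter Abel means
\begin{equation}\label{abel2}
A_{a,b}f:=\sum_{\ell,\ell'=0}^\infty e^{-a\ell-b\ell'}\pll f,\qquad a,b>0 .
\end{equation}

The question we answer is whether \eqref{abel} and \eqref{abel2} converge to $f$ almost everywhere. Strichartz's theorem leaves it open. We know of no earlier answer, nor of a place where it is recorded as a conjecture.\medskip

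The closest known results are positive. Stein's maximal theorem \cite{St} gives almost everywhere convergence of $e^{-t\cL}f$. For the Riesz means of $\cL$, Gorges and M\"uller \cite{GM} obtained almost everywhere convergence in a range of $L^p$ spaces. The Abel means of a double trigonometric series converge almost everywhere for $f\in L^1$ when the two parameters are comparable \cite{MZ}, and with no restriction on the parameters when $f\in L\log L$ \cite{JMZ}. Finally, the theorem of Kaczmarz and Menshov on general orthogonal series \cite[Ch.~II]{Al} shows that \eqref{abel} converges almost everywhere if
$$
\sum_k\bigl(\log\log(k+3)\bigr)^2\|P_kf\|_2^2<\infty .
$$

By a \emph{summation method} we mean a uniformly bounded array $\beta_j(k)$, $j\ge1$, $k\ge0$, such that
$$
\lim_{j\to\infty}\beta_j(k)=1\ \text{ for every }k,\qquad
\lim_{k\to\infty}\beta_j(k)=0\ \text{ for every }j.
$$
Examples are the Abel means and the Ces\`aro and Riesz means of any nonnegative order, taken along any sequence of parameters, however sparse. From now on $X$ denotes either $\HH^d$ or $S^{2d+1}$. Our results are the following.

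\begin{theorem}\label{thm1}
For every summation method there is a continuous integrable function $f$ on $X$, vanishing at infinity if $X=\HH^d$, such that
$$
\limsup_{j\to\infty}\Bigl|\sum_{k=0}^\infty\beta_j(k)P_kf\Bigr|=\infty
\qquad\text{almost everywhere.}
$$
\end{theorem}

\begin{theorem}\label{thm2}
{\rm(i)} If $f\in L^2(X)$ and
\begin{equation}\label{weyl}
\sum_{k=0}^\infty\log\log(k+3)\,\|P_kf\|_2^2<\infty,
\end{equation}
then $A_tf\to f$ almost everywhere as $t\to0$. On the sphere, $A_{a,b}f\to f$ almost everywhere as $a,b\to0$ independently.

{\rm(ii)} If $w(k)\ge1$ and $w(k)=o(\log\log k)$, there is $f\in L^2(X)$ with $\sum_kw(k)\|P_kf\|_2^2<\infty$ and $\limsup_{t\to0}|A_tf|=\infty$ almost everywhere.
\end{theorem}

\begin{theorem}\label{thm3}
Let $X=S^{2d+1}$.

{\rm(i)} If $f\in L^1(X)$, then $A_{a,b}f\to f$ almost everywhere as $a,b\to0$ with $a/b$ and $b/a$ bounded.

{\rm(ii)} Let $a,b$ be positive continuous functions on $(0,1]$ that tend to $0$ as $s\to0$, and suppose that $a(s)/b(s)$ tends to $0$ or to $\infty$. Then there is a continuous $f$ with
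$$
\limsup_{s\to0}|A_{a(s),b(s)}f|=\infty\qquad\text{almost everywhere.}
$$
\end{theorem}

Thus the Kaczmarz--Menshov weight may be replaced by its square root, but by no weight of smaller order. Part (i) of Theorem \ref{thm3} is elementary. Part (ii) shows that its restriction cannot be relaxed to any tangential curve, as in Littlewood's converse to Fatou's theorem \cite{Li}.

Almost everywhere divergence is known for rectangular partial sums of double Fourier series \cite{Fe}. Zhang \cite{Zh} recently proved divergence on a set of positive measure for Laplace eigenfunction expansions on some closed manifolds. In both cases Abel summation restores convergence. For \eqref{fan} no method does.\medskip

The proofs run as follows. Multiplying a joint eigenfunction by a function of much lower frequencies changes its eigenvalues $\lambda$ and $\mu$ only by a small relative amount. The index $k$ is comparable to $\lambda/\mu$, so it can move up and down while $\lambda$ and $\mu$ both grow. This allows us to place the differences of a martingale on the rays in the left-to-right order of a binary tree. That ordering comes from the rearranged Haar series of Nikishin and Ul'yanov \cite{NU}. Its realization by rapidly growing frequencies is due to Karagulyan \cite{Ka}, who used it for directional Hilbert transforms. Lacking unimodular eigenfunctions, we use Gaussian ones, and a stopping time keeps the sum bounded.

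The positive result rests on a bound of order $\sqrt{\log N}$ for the maximum of $N$ Abel means. The way it is reduced to a single frequency band follows Grafakos, Honz\'ik and Seeger \cite{GHS}; see also \cite{DP}.

The letter $C$ stands for a constant that may change from line to line. We write $|Q|$ for the Haar or normalized surface measure of $Q$.

\section{Preliminaries}

\subsubsection*{The joint spectrum}
On both spaces $\cL=-\sum_jV_j^2$, with real divergence-free vector fields $V_j$, and we write $\nabla f=(V_jf)_j$. On $\HH^d=\RR^d_x\times\RR^d_y\times\RR_u$ these fields are $\partial_{x_j}-\frac12y_j\partial_u$ and $\partial_{y_j}+\frac12x_j\partial_u$, and $D=-i\partial_u$.

On the sphere they are $\sqrt2$ times the real and imaginary parts of $\bar z_p\partial_{z_q}-\bar z_q\partial_{z_p}$, $p<q$, and $D$ is defined by $e^{isD}f(z)=f(e^{is}z)$. On $\hll$ one has $\cL=2\ell\ell'+d(\ell+\ell')$ and $D=\ell-\ell'$; see \cite{Ge}.

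Put $K=\sum_kkP_k$, and let $E$ be the joint spectral measure of $(K,D)$. In both cases $\cL=\lambda(K,D)$, where
\begin{equation}\label{lambda}
\lambda(k,\mu)=(2k+d)|\mu|+2\kappa\,k(k+d),
\end{equation}
with $\kappa=0$ on $\HH^d$ and $\kappa=1$ on the sphere. On the sphere, when $\mu\ge0$,
\begin{equation}\label{ell}
\ell'=k,\qquad \ell=k+\mu .
\end{equation}

The group $e^{isD}$ is induced by a measure-preserving flow. Both $e^{-t\cL}$ and $e^{-t|D|}$ are symmetric diffusion semigroups, so Stein's maximal theorem \cite[Ch.~III]{St} gives
\begin{equation}\label{stein}
\Bigl\|\sup_{t>0}|e^{-t\cL}g|\Bigr\|_2+\Bigl\|\sup_{t>0}|e^{-t|D|}g|\Bigr\|_2\le C\|g\|_2 .
\end{equation}

\subsubsection*{Gaussian eigenfunctions}
Let $k\ge0$ and $\mu\ge1$ be integers and $\lambda=\lambda(k,\mu)$. There is a smooth map $\Phi$ from $X$ into a Hilbert space such that
$$
\|\Phi\|\equiv1,\qquad \cL\Phi=\lambda\Phi,\qquad D\Phi=\mu\Phi .
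$$
On the sphere its components are an orthonormal basis of $\mathcal H^{k+\mu,k}$, divided by the square root of the dimension. On $\HH^d$ we take $\Phi(x)=\varrho_\mu(x)h$, where $\varrho_\mu$ is the Schr\"odinger representation with central character $e^{i\mu u}$ and $h$ is a normalized, suitably scaled Hermite function of degree $k$. Applying $\cL$ to $\|\Phi\|^2=1$ gives $\sum_j\|V_j\Phi\|^2=\lambda$.

Let $\Phi_\alpha$ be the components of $\Phi$ in an orthonormal basis and set $G=\sum_\alpha\gamma_\alpha\Phi_\alpha$. Here the $\gamma_\alpha$ are independent standard complex Gaussian variables, with $\EE|\gamma_\alpha|^2=1$. The series converges in mean square in every local Sobolev space. Hence $G$ is almost surely a smooth joint eigenfunction. At each point of $X$, $G$ is a standard complex Gaussian variable and
\begin{equation}\label{moments}
\EE|\nabla G|^2=\lambda,\quad \EE|\nabla G|^4\le2\lambda^2,\quad
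\EE|\cL G|^2=\lambda^2,\quad \EE|DG|^2=\mu^2 .
\end{equation}

\subsubsection*{A stopped random walk on a tree}
Let $N=2^m$. We say that $\nu\in\{1,\dots,N-1\}$ has \emph{depth} $j$ if it is an odd multiple of $2^{m-1-j}$. Thus $0\le j\le m-1$. Let $\zeta=(\zeta_1,\dots,\zeta_{N-1})$ have independent standard complex Gaussian coordinates.

\begin{lemma}\label{tree}
Let $\Theta\ge2$. There are Borel functions $c_\nu:\CC^{N-1}\to\{0,1\}$, each depending only on the coordinates of smaller depth than $\nu$, such that the sums
$$
\Sigma_i(\zeta)=\sum_{1\le\nu\le i}c_\nu(\zeta)\zeta_\nu\quad(0\le i<N),\qquad \Sigma=\Sigma_{N-1},
$$
satisfy
\begin{align}
\PP\bigl(\max_i|\Sigma_i|<m/4\bigr)&\le\Theta^{-2}+C/m,\label{treea}\\
\EE\bigl(|\Sigma|^2\one_{\{|\Sigma|>2\Theta\sqrt m\}}\bigr)&\le4m(1+\Theta^2m)e^{-\Theta^2m}.\label{treeb}
\end{align}
\end{lemma}

\begin{proof}
Put $i_0=0$ and, for $0\le j<m$,
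$$
\nu_j=i_j+2^{m-1-j},\qquad \xi_j=\zeta_{\nu_j},\qquad
i_{j+1}=\begin{cases}\nu_j&\text{if }\operatorname{Re}\xi_j>0,\\ i_j&\text{otherwise.}\end{cases}
$$
The index $\nu_j$ has depth $j$ and is determined by the coordinates of smaller depth. Hence the $\xi_j$ are independent standard complex Gaussian variables. Since $i_{j+1}\le i_m<i_{j+1}+2^{m-1-j}$, we have $\nu_j\le i_m$ exactly when $\operatorname{Re}\xi_j>0$.

Let $s_j=\xi_0+\dots+\xi_{j-1}$, with $s_0=0$. For $\nu$ of depth $j$, set $c_\nu=1$ if $\nu=\nu_j$ and $|s_0|,\dots,|s_j|\le\Theta\sqrt m$, and $c_\nu=0$ otherwise. By Kolmogorov's inequality, with probability at least $1-\Theta^{-2}$ all the $|s_j|$ are at most $\Theta\sqrt m$. In that event
$$
\operatorname{Re}\Sigma_{i_m}=\sum_{j<m}(\operatorname{Re}\xi_j)_+ .
$$
The summands have mean $1/(2\sqrt\pi)>1/4$, so Chebyshev's inequality gives \eqref{treea}.

In every case $\Sigma=s_j+\xi_j$ for some $j$ with $|s_j|\le\Theta\sqrt m$. If $|\Sigma|>2\Theta\sqrt m$, then $|\xi_j|>\Theta\sqrt m$ and $|\Sigma|\le2|\xi_j|$. Since each $|\xi_j|^2$ is exponentially distributed with mean $1$, summing over $j$ gives \eqref{treeb}.
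\end{proof}

\subsubsection*{A category lemma}
We need the following form of a classical principle of Banach and Saks.

\begin{lemma}\label{baire}
Let $\cB$ be a Banach space continuously embedded in $L^2(X)$, let $\{T_j\}$ be a countable family of bounded operators on $L^2(X)$, and put $T^*f=\sup_j|T_jf|$. Suppose that for every compact $Q\subset X$ and every $\varepsilon>0$ there is $f$ with
$$
\|f\|_\cB\le1,\qquad |\{x\in Q:T^*f(x)\le1/\varepsilon\}|<\varepsilon .
$$
Then $T^*f=\infty$ almost everywhere for all $f$ in a residual subset of $\cB$.
\end{lemma}

\begin{proof}
It suffices to show that, for each $Q$ and each integer $n\ge1$, the set
$$
O=\bigl\{f\in\cB:|\{x\in Q:T^*f(x)\le n\}|<1/n\bigr\}
$$
is open and dense. If $f\in O$, the defining inequality still holds with a finite subfamily of the $T_j$ and a level slightly larger than $n$. So $O$ is open.

Let $g\in\cB$ and $\rho>0$, and fix an integer $p>2n|Q|$. Choose $f$ with $\|f\|_\cB\le\rho$ and $T^*f>2np$ on $Q$ outside a set of measure less than $1/(2n)$. The sets
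$$
\{x\in Q:T^*(g+uf/p)\le n,\ T^*f>2np\},\qquad u=1,\dots,p,
$$
are pairwise disjoint, so one of them has measure less than $1/(2n)$. For that $u$ we have $g+uf/p\in O$.
\end{proof}

When $\{T_j\}$ is a sequence, the conclusion gives $\limsup_j|T_jf|=\infty$ almost everywhere, because each $T_jf$ is finite almost everywhere.

\section{Proof of Theorems \ref{thm1}--\ref{thm3}}

We reduce the theorems to two propositions, whose proofs are postponed to the end of the section.

\begin{proposition}\label{lower}
Let $M\ge1$ and $\Theta\ge2$. Let $Q\subset X$ be compact, with $|Q|>0$, and let $\eta\in C_c^\infty(X)$ satisfy $0\le\eta\le1$ and $\eta=1$ on $Q$. There is $m_0$ such that, for all $m\ge m_0$ and $H\ge1$, some $\Lambda>0$ has the following property.

Let $N=2^m$ and let $8d\le k_1\le\dots\le k_{N-1}\le Hk_1$ be integers. Let $\phi_0,\dots,\phi_{N-1}$ be Borel functions of $(k,\mu)$, bounded by $M$, such that for all $i$ and $\nu$
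\begin{equation}\label{sep}
|\phi_i(k,\mu)-\one_{\{\nu\le i\}}|\le N^{-2}
\quad\text{if}\quad \frac{k_\nu}{12}\le k\le12k_\nu,\ \ 0<\mu\le\Lambda k_{N-1}.
\end{equation}
Then there is a continuous $f$ with $|f|\le\eta$ such that
$$
\max_i|\phi_i(K,D)f|\ge\frac{\sqrt m}{12\,\Theta}
$$
on $Q$, outside a set of measure at most $3\Theta^{-2}|Q|$.
\end{proposition}

\begin{proposition}\label{upper}
For all $N\ge1$ and $t_1,\dots,t_N\in(0,1]$,
$$
\Bigl\|\max_{i\le N}|A_{t_i}f|\Bigr\|_2\le C\sqrt{\log(N+1)}\,\|f\|_2,
$$
where $C$ depends only on $X$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $\cB=C_0(X)\cap L^1(X)$, with norm $\|f\|_\infty+\|f\|_1$, and let $T_j=\beta_j(K)$. Fix $Q$, $\eta$, $\Theta$ and $m\ge m_0$, with $M=\sup|\beta_j(k)|$.

Starting from any $j_0$, choose $k_1,j_1,k_2,j_2,\dots$ in turn. Take $k_\nu$ at least as large as $8d$ and its predecessors, and so large that
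\begin{equation}\label{choicek}
|\beta_{j_i}(k)|\le\tfrac12N^{-2}\qquad\text{for } i<\nu,\ k\ge k_\nu/12 .
\end{equation}
Then take $j_\nu>j_{\nu-1}$ such that
\begin{equation}\label{choicej}
|\beta_{j_\nu}(k)-1|\le\tfrac12N^{-2}\qquad\text{for } k\le12k_\nu .
\end{equation}
The functions $\phi_i=\beta_{j_i}(k)$ satisfy \eqref{sep} for every $\Lambda$. Proposition \ref{lower} therefore applies, with $H=k_{N-1}/k_1$, and the resulting $f$ has $\|f\|_\cB\le1+\|\eta\|_1$. Taking first $\Theta$ and then $m$ large, we obtain the hypothesis of Lemma \ref{baire}.
\end{proof}

For the Abel means these choices can be made explicit. Given an integer $k_0\ge8d$, put
\begin{equation}\label{explicit}
L=24N^2,\qquad H=L^{2N},\qquad k_\nu=k_0L^{2\nu},\qquad j_i=k_0L^{2i+1}.
\end{equation}
Let $k_\nu/12\le k\le12k_\nu$. Then $k/j_i\le12/L$ when $\nu\le i$, and $k/j_i\ge L/12$ when $\nu>i$. Hence
\begin{equation}\label{abelsep}
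|e^{-k/j_i}-\one_{\{\nu\le i\}}|\le\tfrac12N^{-2}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm2}]
Write $S_R=\sum_{k\le R}P_k$.

(i) For $j\ge0$ let
$$
W_jf=\sup_{2^{-j-1}\le t\le2^{-j}}|A_tf-S_{2^j}f| .
$$
We have
$$
W_jf\le|A_{2^{-j}}f-S_{2^j}f|+\Bigl(\int_{2^{-j-1}}^{2^{-j}}|tKe^{-tK}f|^2\,\frac{dt}t\Bigr)^{1/2}.
$$
Both $\sum_j|e^{-k2^{-j}}-\one_{\{k\le2^j\}}|^2$ and $\int_0^\infty(tke^{-tk})^2\,dt/t$ are bounded uniformly in $k$. Therefore
\begin{equation}\label{square}
\sum_j\|W_jf\|_2^2\le C\|f\|_2^2 .
\end{equation}
Together with Proposition \ref{upper}, this gives, for every $g\in L^2$,
\begin{equation}\label{lacunary}
\Bigl\|\max_{j\le2^{i+1}}|S_{2^j}g|\Bigr\|_2^2\le C(i+1)\|g\|_2^2 .
\end{equation}

Let $R_i=2^{2^i}$ and $f_i=(S_{R_{i+1}}-S_{R_i})f$. Condition \eqref{weyl} implies $\sum_i(i+1)\|f_i\|_2^2<\infty$, and this sum equals $\sum_i\|f-S_{R_i}f\|_2^2$. For $2^i\le j\le2^{i+1}$ we have $S_{2^j}f=S_{R_i}f+S_{2^j}f_i$. By \eqref{lacunary},
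$$
\Bigl\|\sup_{j\ge2^I}|S_{2^j}f-f|\Bigr\|_2^2
\le C\sum_{i\ge I}\Bigl(\|f-S_{R_i}f\|_2^2+(i+1)\|f_i\|_2^2\Bigr),
$$
which tends to $0$ as $I\to\infty$. In view of \eqref{square}, the functions
$$
\omega_\tau f=\sup_{0<t\le\tau}|A_tf-f|
$$
decrease to $0$ in $L^2$ as $\tau\to0$, and hence almost everywhere.

For the two-parameter means, split $f$ according to the sign of $\mu$. Both parts satisfy \eqref{weyl}, so by symmetry we may assume that $\mu\ge0$ on the spectrum of $f$. Then $A_{a,b}f=e^{-a|D|}A_{a+b}f$ by \eqref{ell}. For $a+b\le\tau$ this gives
$$
|A_{a,b}f-e^{-a|D|}f|\le\sup_{t>0}e^{-t|D|}\omega_\tau f .
$$
By \eqref{stein} the right side decreases to $0$ almost everywhere. Also $e^{-a|D|}f\to f$ almost everywhere, by \eqref{stein} and the density of polynomials. This proves (i).

(ii) Let $\cB$ be the Hilbert space with norm $(\sum_kw(k)\|P_kf\|_2^2)^{1/2}$, and let $T_j=A_{1/j}$. Use \eqref{explicit} with $k_0=8d$. By \eqref{abelsep}, Proposition \ref{lower} applies to $\phi_i=e^{-k/j_i}$ and provides a function $f$.

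Put $R=k_0L^{2N}$ and $g=S_Rf$. Since $j_i\le R/L$,
$$
\|T_{j_i}(f-g)\|_2\le e^{-L}\|\eta\|_2\qquad(0\le i<N).
$$
Thus, for large $m$, we have $T^*g\ge\sqrt m/(13\Theta)$ on $Q$ outside a set of measure at most $4\Theta^{-2}|Q|$. On the other hand $\log\log R\le Cm$, so
$$
\|g\|_\cB^2\le\|\eta\|_2^2\max_{k\le R}w(k)=o(m).
$$
Lemma \ref{baire} gives the conclusion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
(i) Let $Z_{\ell,\ell'}$ be the kernel of $\pll$. For $z,w\in S^{2d+1}$ and $|r|,|r'|<1$,
\begin{equation}\label{kernel}
\sum_{\ell,\ell'}r^\ell r'^{\,\ell'}Z_{\ell,\ell'}(z,w)
=\frac{1-rr'}{\bigl(1-r\langle z,w\rangle-r'\langle w,z\rangle+rr'\bigr)^{d+1}} .
\end{equation}
Indeed, when $r'=\bar r$ this is the expansion of the Poisson kernel at the point $rz$. The left side is holomorphic in the bidisc, because $|Z_{\ell,\ell'}|\le\dim\hll$. After clearing the denominator, the identity therefore extends to the bidisc.

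For $r=e^{-a}$ and $r'=e^{-b}$, the expression in parentheses has real part
$$
(1-r)(1-r')+\tfrac12(r+r')|z-w|^2 .
$$
If $a,b\le1$ are comparable, \eqref{kernel} is thus bounded by $Ca(a^2+|z-w|^2)^{-d-1}$. So $|A_{a,b}f|$ is dominated by the Hardy--Littlewood maximal function of $f$. Since convergence holds for polynomials, (i) follows.

(ii) By complex conjugation we may assume that $a(s)/b(s)\to0$. For every large integer $j$ choose $s_j$ with $b(s_j)=1/j$, and put $a_j=a(s_j)$. Then $s_j\to0$ and $ja_j\to0$. Let $T_j=A_{a_j,1/j}$ and $\cB=C(X)$, and take $Q=X$, $\eta=1$, $M=1$.

Fix $\Theta$ and $m\ge m_0$, and use \eqref{explicit}. The number $H$ does not depend on $k_0$, and hence neither does $\Lambda$. In the range of \eqref{sep}, the multiplier of $T_{j_i}$ is $e^{-k/j_i}e^{-a_{j_i}\ell}$ by \eqref{ell}, and
$$
a_{j_i}\ell\le a_{j_i}(12+\Lambda)k_{N-1}\le j_ia_{j_i}(12+\Lambda)H .
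$$
If $k_0$ is large, this is at most $\frac12N^{-2}$ for all $i$. So \eqref{abelsep} implies \eqref{sep}, and we conclude by Proposition \ref{lower} and Lemma \ref{baire}.
\end{proof}

It remains to prove the two propositions.

\begin{proof}[Proof of Proposition \ref{lower}]
Let $B\ge3H$ be an integer, to be chosen below, and put $\theta=3H/B$ and $\Lambda=2B^m$. For $\nu$ of depth $j$ set
$$
\mu_\nu=B^{j+1}k_{N-1},\qquad \lambda_\nu=\lambda(k_\nu,\mu_\nu).
$$
Since $8d\le k_\nu\le\mu_\nu$, formula \eqref{lambda} gives
\begin{equation}\label{size}
2k_\nu\mu_\nu\le\lambda_\nu\le5k_\nu\mu_\nu .
\end{equation}
Consequently $1\le\theta\mu_\nu\le\theta\lambda_\nu$, and
\begin{equation}\label{growth}
\mu_{\nu'}\le\theta\mu_\nu,\qquad\lambda_{\nu'}\le\theta\lambda_\nu
\end{equation}
whenever $\nu'$ has smaller depth than $\nu$.

Let
$$
U_\nu=\bigl\{(k,\mu):|\lambda(k,\mu)-\lambda_\nu|\le\lambda_\nu/2,\ |\mu-\mu_\nu|\le\mu_\nu/2\bigr\}.
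$$
We check that $U_\nu$ lies in the range described in \eqref{sep}. On $U_\nu$ we have $0<\mu\le\Lambda k_{N-1}$. By \eqref{size}, $k\mu_\nu\le2k\mu\le\lambda(k,\mu)\le8k_\nu\mu_\nu$, so $k\le8k_\nu$. If $k\le k_\nu$, then
$$
k_\nu\mu_\nu\le\lambda(k,\mu)\le2(2k+d)\mu_\nu+2(k+d)\mu_\nu\le(6k+k_\nu/2)\mu_\nu,
$$
so $k\ge k_\nu/12$.

Take independent Gaussian eigenfunctions $G_\nu$ with parameters $(k_\nu,\mu_\nu)$, and write $\mathbf G=(G_\nu)_\nu$. At each point of $X$ the vector $\mathbf G$ has the same law as $\zeta$. With the $c_\nu$ of Lemma \ref{tree}, put
$$
f_\nu=\eta\,c_\nu(\mathbf G)\,G_\nu .
$$
For a random function $g$ write $\tn g=(\EE\|g\|_2^2)^{1/2}$. Then $\tn{f_\nu}\le\|\eta\|_2$. We claim that, if $B$ is large in terms of $m$, $\Theta$, $H$ and $\eta$ only, then
\begin{equation}\label{conc}
\tn{E(U_\nu^c)f_\nu}\le N^{-2}\|\eta\|_2 .
\end{equation}

To prove this, choose a smooth bounded function $\tilde c_\nu$ of the coordinates of smaller depth than $\nu$, with bounded derivatives, such that
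$$
\bigl(\EE|c_\nu(\zeta)-\tilde c_\nu(\zeta)|^2\bigr)^{1/2}\le\tfrac12N^{-2}.
$$
This choice depends only on $m$ and $\Theta$. The amplitude $h=\eta\,\tilde c_\nu(\mathbf G)$ is independent of $G_\nu$, and so is $c_\nu(\mathbf G)$. Hence
\begin{equation}\label{smooth}
\tn{f_\nu-hG_\nu}\le\tfrac12N^{-2}\|\eta\|_2 .
\end{equation}
Until the end of the proof of the claim, constants may depend on $m$, $\Theta$ and $\eta$. By the chain rule, with sums over the $\nu'$ of smaller depth,
\begin{gather*}
|\nabla h|\le C\Bigl(1+\sum|\nabla G_{\nu'}|\Bigr),\qquad
|Dh|\le C\Bigl(1+\sum|DG_{\nu'}|\Bigr),\\
|\cL h|\le C\Bigl(1+\sum\bigl(|\cL G_{\nu'}|+|\nabla G_{\nu'}|^2\bigr)\Bigr).
\end{gather*}
From \eqref{moments} and \eqref{growth} we get, at every point,
$$
\EE|\nabla h|^2\le C\theta\lambda_\nu,\qquad
\EE|\cL h|^2\le C\theta^2\lambda_\nu^2,\qquad
\EE|Dh|^2\le C\theta^2\mu_\nu^2 .
$$
The function $hG_\nu$ is smooth and supported in $\operatorname{supp}\eta$, and
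\begin{align*}
(\cL-\lambda_\nu)(hG_\nu)&=(\cL h)G_\nu-2\sum_j(V_jh)(V_jG_\nu),\\
(D-\mu_\nu)(hG_\nu)&=(Dh)G_\nu .
\end{align*}
The spectral theorem, independence and \eqref{moments} now yield
$$
\tn{E(U_\nu^c)(hG_\nu)}^2
\le\frac4{\lambda_\nu^2}\tn{(\cL-\lambda_\nu)(hG_\nu)}^2
+\frac4{\mu_\nu^2}\tn{(D-\mu_\nu)(hG_\nu)}^2\le C\theta .
$$
Since $\theta=3H/B$, this and \eqref{smooth} prove \eqref{conc}.

Write $T_i=\phi_i(K,D)$. By \eqref{sep} and \eqref{conc},
$$
\tn{T_if_\nu-\one_{\{\nu\le i\}}f_\nu}\le(M+2)N^{-2}\|\eta\|_2 .
$$
Summing over $\nu$, we find that $F=\sum_\nu f_\nu=\eta\,\Sigma(\mathbf G)$ satisfies
$$
\tn{T_iF-\eta\,\Sigma_i(\mathbf G)}\le(M+2)N^{-1}\|\eta\|_2 .
$$
Let $F'=F\,\one_{\{|\Sigma(\mathbf G)|\le2\Theta\sqrt m\}}$. Since $\Theta\ge2$, \eqref{treeb} gives $\tn{F-F'}\le N^{-1}\|\eta\|_2$ for large $m$. Therefore
$$
\EE\int_X\max_i|T_iF'-\eta\,\Sigma_i(\mathbf G)|^2\le(2M+2)^2N^{-1}\|\eta\|_2^2 .
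$$
Combining this with \eqref{treea}, we obtain
$$
\EE\,\bigl|\{x\in Q:\max_i|T_iF'|<m/4-1\}\bigr|
\le\Bigl(\frac1{\Theta^2}+\frac Cm\Bigr)|Q|+\frac{(2M+2)^2\|\eta\|_2^2}N,
$$
where $C$ is absolute. The right side is at most $2\Theta^{-2}|Q|$ for $m\ge m_0$, with $m_0\ge20$ independent of $H$.

Fix a realization for which the measure on the left obeys this bound. Then $F'/(2\Theta\sqrt m)=\eta v$ with $|v|\le1$, and
$$
\max_i|T_i(\eta v)|\ge\frac{\sqrt m}{10\,\Theta}
$$
on $Q$ outside a set of measure at most $2\Theta^{-2}|Q|$. Finally, approximate $v$ in $L^2(\operatorname{supp}\eta)$ by a continuous $\tilde v$ with $|\tilde v|\le1$. If the approximation is close enough, $f=\eta\tilde v$ has the required properties.
\end{proof}

For Proposition \ref{upper} we use two lemmas. The first is an $L^2$ case of the vector-valued Littlewood--Paley inequality of Xu \cite{Xu}. We prove it because we need the dependence of the constant on $q$. We denote by $|\cdot|_q$ the $\ell^q$ norm on $\CC^N$.

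\begin{lemma}\label{green}
Let $q\ge2$ be an even integer, and let $g\in L^2(X;\CC^N)$ have $D$-spectrum in a compact subset of $(0,\infty)$. Then
$$
\int_X|g|_q^2\le4(q-1)\int_0^\infty\int_X|yDe^{-yD}g|_q^2\,\frac{dy}y .
$$
\end{lemma}

\begin{proof}
For $\varepsilon>0$ the function $\Psi(v)=(\varepsilon+|v|_q^q)^{2/q}-\varepsilon^{2/q}$ is smooth and convex, and $\Psi$ and $\Psi'$ vanish at $0$. By the concavity of $t\mapsto t^{2/q}$ and H\"older's inequality,
$$
0\le\Psi''(v)[h,h]\le2(q-1)(\varepsilon+|v|_q^q)^{2/q-1}\sum_i|v_i|^{q-2}|h_i|^2
\le2(q-1)|h|_q^2 .
$$
The $L^2$-valued function $u(s,y)=e^{(is-y)D}g$ is harmonic. Since $e^{isD}$ comes from a measure-preserving flow, $\varphi(y)=\int_X\Psi(u(s,y))$ does not depend on $s$. Hence
$$
\varphi''(y)=\int_X\Bigl(\Psi''(u)[\partial_su,\partial_su]+\Psi''(u)[\partial_yu,\partial_yu]\Bigr)
\le4(q-1)\int_X|De^{-yD}g|_q^2 .
$$
Both $\varphi$ and $\varphi'$ decay exponentially, so $\varphi(0)=\int_0^\infty y\varphi''(y)\,dy$. Now let $\varepsilon\to0$ and apply Fatou's lemma.
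\end{proof}

\begin{lemma}\label{compare}
Suppose that, for every $t>0$, $e^{-t\psi(\lambda)}$ is the Laplace transform of a positive measure on $[0,\infty)$ of mass at most $1$. Then
$$
\Bigl\|\sup_{0<t\le1}|A_tg|\Bigr\|_2^2
\le C\int\Bigl(1+\Bigl|\log\frac{\psi(\lambda(k,\mu))}{k+1}\Bigr|\Bigr)\,d\langle Eg,g\rangle,
$$
with $C$ independent of $\psi$.
\end{lemma}

\begin{proof}
We may assume that the right side is finite. The hypothesis and \eqref{stein} give $\|\sup_t|e^{-t\psi(\cL)}g|\|_2\le C\|g\|_2$. As $e^{-t}\ge1/e$ for $t\le1$, it remains to estimate
$$
F(t)=e^{-t(K+1)}g-e^{-t\psi(\cL)}g .
$$
We have
$$
\sup_{t>0}|F(t)|^2\le\int_0^\infty\bigl(|F(t)|^2+|tF'(t)|^2\bigr)\frac{dt}t .
$$
The conclusion follows from the spectral theorem, since for $0<\alpha\le\alpha'$
$$
\int_0^\infty(e^{-t\alpha}-e^{-t\alpha'})^2\,\frac{dt}t\le\log\frac{\alpha'}\alpha,
\qquad
\int_0^\infty(t\alpha e^{-t\alpha})^2\,\frac{dt}t=\frac14 .\qedhere
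$$
\end{proof}

\begin{proof}[Proof of Proposition \ref{upper}]
We treat separately the parts of $f$ with $\mu=0$, $\mu>0$ and $\mu<0$. The first occurs only on the sphere. There $1+\sqrt{\lambda(k,0)}$ is comparable to $k+1$, and Lemma \ref{compare} with $\psi(\lambda)=1+\sqrt\lambda$ gives a bound independent of $N$. The other two parts are symmetric. By density, we may assume that $f$ has $D$-spectrum in a compact subset of $(0,\infty)$.

For $\rho>0$ put
$$
\psi_\rho(\lambda)=\frac{\lambda}{\rho+\sqrt{\rho^2+\kappa\lambda}} .
$$
This is $\lambda/(2\rho)$ on $\HH^d$ and $\sqrt{\rho^2+\lambda}-\rho$ on the sphere. These functions, like $1+\sqrt\lambda$, satisfy the hypothesis of Lemma \ref{compare}. For the square roots this follows from the subordination formula for $e^{-t\sqrt\lambda}$.

Let $\mu>0$, and recall that $\mu\ge1$ on the sphere. By \eqref{lambda}, $\lambda(k,\mu)$ is comparable to $(k+1)(\mu+\kappa k)$, and $\sqrt{\mu^2+\kappa\lambda(k,\mu)}$ is comparable to $\mu+\kappa k$. So $\psi_\mu(\lambda(k,\mu))$ is comparable to $k+1$. Moreover $\psi_\rho$ decreases with $\rho$, while $\rho\psi_\rho$ does not decrease. It follows that
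\begin{equation}\label{ratio}
\Bigl|\log\frac{\psi_\rho(\lambda(k,\mu))}{k+1}\Bigr|\le C+\Bigl|\log\frac\mu\rho\Bigr| .
\end{equation}

Let $q$ be the least positive even integer with $q\ge\log N$. Then $|v|_\infty\le|v|_q\le e|v|_\infty$ on $\CC^N$. Apply Lemma \ref{green} to $g=(A_{t_i}f)_i$, and then Lemma \ref{compare} and \eqref{ratio} with $\rho=1/y$. This gives
\begin{align*}
\Bigl\|\max_i|A_{t_i}f|\Bigr\|_2^2
&\le Cq\int_0^\infty\Bigl\|\sup_{0<t\le1}|A_t(yDe^{-yD}f)|\Bigr\|_2^2\,\frac{dy}y\\
&\le Cq\int\!\!\int_0^\infty(y\mu)^2e^{-2y\mu}\bigl(1+|\log(y\mu)|\bigr)\frac{dy}y\,d\langle Ef,f\rangle\\
&\le Cq\|f\|_2^2 .
\end{align*}
Since $q\le C\log(N+1)$, the proof is complete.
\end{proof}

The same construction applies to every product method for the double series on the sphere.

\begin{corollary}\label{double}
For every summation method there is $f\in C(S^{2d+1})$ such that
$$
\limsup_{j,j'\to\infty}\Bigl|\sum_{\ell,\ell'}\beta_j(\ell)\beta_{j'}(\ell')\pll f\Bigr|=\infty
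\qquad\text{almost everywhere.}
$$
\end{corollary}

\begin{proof}
Let $M_0=\sup|\beta_j(k)|$ and $M=M_0^2$, and fix $J$. Choose $k_\nu$ and $j_i\ge J$ as in \eqref{choicek} and \eqref{choicej}. Let $\Lambda$ be given by Proposition \ref{lower}, with $H=k_{N-1}/k_1$. Then choose $j\ge J$ such that
$$
|\beta_j(\ell)-1|\le N^{-2}/(2M_0)\qquad\text{for }\ell\le(12+\Lambda)k_{N-1}.
$$
By \eqref{ell}, the multipliers $\beta_j(\ell)\beta_{j_i}(\ell')$ satisfy \eqref{sep}. By Lemma \ref{baire}, the supremum of the means over $j,j'\ge J$ is infinite almost everywhere for a residual set of $f$. Now intersect these sets over $J$.
\end{proof}

\section{Final remarks}

\subsubsection*{Sharpness of the maximal estimate}
Proposition \ref{lower}, with $\Theta=2$ and the choices \eqref{explicit}, shows that the factor $\sqrt{\log N}$ in Proposition \ref{upper} is optimal. It is attained, up to a constant, by continuous functions bounded by $1$, with support in a fixed compact set, and on sets of measure bounded below. The same lower bound therefore holds in every $L^p$ and in weak $L^p$.

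\subsubsection*{Special unitary groups}
For $n\ge3$ the space $\hll$ on $S^{2n-1}$ is irreducible under $SU(n)$. Up to interchanging $\ell$ and $\ell'$, its highest weight has coordinates $(\ell,0,\dots,0,\ell')$ in the basis of fundamental weights. Consider the Abel means of the Peter--Weyl series, with one parameter for each fundamental weight. On functions lifted from the sphere they reduce to \eqref{abel2}. By Theorem \ref{thm3}, when the parameters tend to $0$ independently these means diverge almost everywhere for some continuous function on $SU(n)$.

\subsubsection*{Questions that remain open}
We have not settled Lusin's problem for $\cL$ itself, that is, the almost everywhere convergence of $\one_{[0,R]}(\cL)f$ for $f\in L^2(X)$. Our construction does not reach it, because \eqref{growth} forces the eigenvalue of $\cL$ to increase with the depth. Nor have we found the exact Weyl multiplier for the full sequence of partial sums of \eqref{fan}. By \eqref{square}, Theorem \ref{thm2} gives it for the dyadic partial sums.

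\end{document}
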